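# A unique, globally attracting limit cycle in the spring–block model with rate-and-state friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the global dynamics of the one-block Burridge–Knopoff model with Ruina friction and small inertia, uniformly across its degenerate Hopf bifurcation. Up to the Hopf point, steady sliding is globally asymptotically stable. Beyond it there is exactly one periodic orbit, which is hyperbolic and attracts the complement of a curve. This strengthens Kristiansen's existence theorem and proves the conjecture that the Hopf cycles and the relaxation oscillations form one stable family. We also prove asymptotic formulas for the period and the amplitude.

## 1. Introduction

For $\alpha,\xi,\epsilon>0$ consider

$$\dot x=-e^z\big(x+(1+\alpha)z\big),\qquad \dot y=e^z-1,\qquad \epsilon\dot z=-e^{-z}\Big(y+\frac{x+z}{\xi}\Big).\tag{1}$$

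The origin is the only equilibrium. It loses stability at $\alpha_H=\xi/(1+\epsilon\xi)$ [RR].

**Previous results.** For $\epsilon=0$, Gu, Rice, Ruina and Tse [GRRT] found a first integral at $\alpha=\xi$. They also showed that some solutions run away to infinity even when $\alpha<\xi$. Bossolini, Brøns and Kristiansen [BBK] studied the Hopf bifurcation for small $\epsilon$, and treated cycles of bounded amplitude by Melnikov's method and numerics. Formal descriptions of the large cycles appear in [RT, PWD, PL].

The strongest rigorous result we know is Kristiansen's [K]. For each *fixed* $\alpha>\xi$ and $\epsilon\le\epsilon_0(\alpha,\xi)$ there is an attracting limit cycle, which converges on the Poincaré sphere to a singular cycle. He notes that it attracts compact sets that avoid a certain separatrix. The discussion in [K] leaves two problems open:

1. the conjecture from [BBK] that this cycle and the Hopf cycles belong to one family of stable cycles;
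2. the determination of its full basin of attraction.

We solve both.

**Theorem 1.** *Fix $\xi>0$ and a compact interval $\mathcal I\subset(0,\infty)$. There is $\epsilon_0>0$ such that the following holds for all $0<\epsilon\le\epsilon_0$ and all $\alpha\in\mathcal I$.*

*(a) If $\alpha\le\alpha_H$, the origin is globally asymptotically stable.*

*(b) If $\alpha>\alpha_H$, system (1) has exactly one nonconstant periodic orbit $\Gamma_{\epsilon,\alpha}$. It is hyperbolic and attracting. Its basin is $\mathbb R^3\setminus W^s(0)$, where the stable manifold $W^s(0)$ is one-dimensional.*

*(c) The orbits $\Gamma_{\epsilon,\alpha}$ form an analytic family in $\alpha$, which shrinks to the origin as $\alpha\downarrow\alpha_H$.*

By uniqueness, for fixed $\alpha>\xi$ and small $\epsilon$ this is the cycle of [K].

**Theorem 2.** *Fix $p>0$ and put $L=\frac12\log\frac1{\epsilon\xi}$. As $\epsilon\to0$, uniformly for $\alpha\in\mathcal I$ with $\alpha\ge\xi+L^{-p}$, the period $T$ and the extrema of $\Gamma_{\epsilon,\alpha}$ satisfy*

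$$T=\frac{2\alpha L}{\xi}+O(\log L),\qquad \max y=\frac{2\alpha L}{\xi}+O(\log L),$$

$$\max e^z=\frac{\alpha L+O(\log L)}{\xi\sqrt\epsilon},\qquad \min z=-(\alpha-1)_+L+O(\log L).$$

*Both nontrivial Floquet multipliers have modulus at most $\epsilon^{\min\{\alpha,(1+\alpha)/2\}-o(1)}$.*

The formula for $\min z$ quantifies the transition at $\alpha=1$ described in [K].

The proofs use neither blow-up nor the theorem of [K]. We show that every compact minimal set other than the origin is an attracting cycle, and then use connectedness. Bounded cycles are treated by proving that a ratio of Melnikov integrals is monotone. All larger oscillations are treated through the second compound of the variational equation (cf. [M]), which turns out to be cooperative when $z>0$.

## 2. Preliminaries

Enlarge $\mathcal I$ so that $\xi$ is an interior point. The letters $c,C$ denote positive constants independent of $\epsilon$, of $\alpha\in\mathcal I$ and of the solution. Put

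$$m=\epsilon\xi=e^{-2L},\quad b=1+\alpha,\quad \mu=\alpha-\xi,$$
$$v=e^z,\quad u=-\xi y,\quad w=u-x,\quad g=w-z,$$
$$E=\tfrac12mv^2,\quad a=\frac1{mv^2},\quad k=\xi e^{-z},\quad h=h(z)=1-e^{-z}.$$

Throughout, $m$ is small. System (1) becomes

$$\dot u=\xi(1-v),\qquad \dot x=-v(x+bz),\qquad m\dot v=g.\tag{2}$$

A prime denotes differentiation with respect to the *slip* $s$, where $ds=v\,dt$. Thus

$$u'=-\xi h,\qquad x'=-x-bz,\qquad E'=g,\qquad z'=ag.\tag{3}$$

Put $P=w'=x+bz-\xi h=u+\alpha w-bg-\xi h$ and $Y=u+\alpha w+\alpha bE$. Then

$$g'=P-ag,\qquad P'=-P+(b-k)ag-\xi h,\tag{4}$$
$$Y'=\alpha(u+\alpha w)-b\xi h=\alpha Y-\alpha^2bE-b\xi h.\tag{5}$$

We write the first integral of [GRRT, BBK] as

$$K=e^u\big(1-u-\xi w+\xi h(w)\big)=e^u(1+\xi-u-\xi w)-\xi e^x.\tag{6}$$

With $q=\xi w(e^u-e^x)\ge0$, differentiation gives

$$K'=-\mu q+\xi(u+\xi w)(e^x-e^{u-z})+\xi b(e^u-e^x)g.\tag{7}$$

The *reduced system* ($m=0$, $z=w$) is

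$$u'=-\xi h(w),\qquad w'=1+\mu w-Ke^{-u},\qquad\text{and along it } K'=-\mu q.\tag{8}$$

Let $G(w)=w-h(w)$ and $J(\theta)=e^\theta-1-\theta$. On $\{K>0\}$ define $\theta$ by $e^\theta=1-u-\xi G(w)$. Then $K=e^{-J(\theta)-\xi G(w)}$. So $K\le1$, with equality only at the origin, and $\{K\ge\eta\}$ is a compact disc for $0<\eta<1$. For $\mu=0$ its boundary is a closed reduced orbit. For $\mu\ne0$, $K$ is strictly monotone on nonconstant reduced orbits.

The characteristic polynomial at the origin is $\chi(\nu)=m\nu^3+(1+m)\nu^2-\mu\nu+\xi$. By the Routh–Hurwitz criterion, the origin is a sink for $\alpha<\alpha_H$. For $\alpha>\alpha_H$ it is hyperbolic, with exactly one stable eigenvalue.

We use standard Tikhonov–Fenichel theory [F], on compact sets only.

* If $m\to0$ while $\alpha$ and the initial points converge, then $(u,w)$ converges to the reduced solution on compact intervals. If $g=o(1)$ initially, it remains so as long as $(u,w)$ stays bounded.
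* Over any compact part of the $(u,w)$-plane there is an attracting, locally invariant slow manifold. It has any prescribed finite smoothness in $(u,w,m,\alpha)$. A neighbourhood of it, independent of $m$, is invariantly foliated by stable fibres. For small $m$, compact invariant sets in a fixed bounded region lie on such a manifold.

## 3. Cycles of bounded amplitude

**Proposition 3.** *Fix $r_0\in(0,1)$. For small $m>0$ and $|\mu|$, the return map on the segment $\{w=0,\ u=r\in(0,r_0]\}$ of the slow manifold is*

$$r\mapsto r+r\,\Phi(r,m,\mu)\big(\mu-m\Theta(r,m)\big),\tag{9}$$

*where $\Phi>0$, $\partial_r\Theta>0$ on $(0,r_0]$, and $\xi+m\Theta(0,m)=\alpha_H$. Hence every cycle through this segment is hyperbolic and attracting, and the origin is asymptotically stable for $\alpha=\alpha_H$.*

*Proof.* On the slow manifold $g=me^{2w}w'+O(m^2)$. By (7), the change of $K$ during one turn near the level curve $K=e^{-\ell}$ is, to first order in $(m,\mu)$,

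$$-\mu\oint q\,ds+m\xi\oint e^{u+2w}\big[(1+\xi)h(w)-(u+\xi w)e^{-w}\big]dw.$$

On the level curve, $q\,ds=-w\,d(e^u)$, $\ u+\xi w=1+\xi h(w)-Ke^{-u}$ and $\oint Ke^w\,dw=0$. By Green's formula the change therefore equals

$$-\mu I_0+m\xi\big((1+\xi)I_1-I_0\big),\qquad I_j=\iint_{K\ge e^{-\ell}}(e^w-1)^{2j}e^u\,du\,dw.$$

In polar coordinates the return map extends smoothly through $r=0$. Its displacement vanishes for $r=0$ and for $m=\mu=0$. Since $K=e^r(1-r)$ on the segment, the displacement divided by $r$ has $\mu$-derivative $I_0/(r^2e^r)$ at $m=\mu=0$. This is positive, also at $r=0$. The implicit function theorem gives (9), with

$$\Theta(r,0)=\xi\big((1+\xi)I_1/I_0-1\big).$$

The value of $\Theta(0,m)$ follows from the linearization.

We claim that $d(I_1/I_0)/d\ell>0$. In the coordinates $(\theta,w)$, the measure $e^u\,du\,dw$ is $e^{-J-\xi G}\,d\theta\,dw$. Hence

$$I_j=\int_0^\ell\psi(\tau)^j\,\mathcal N(\ell-\tau)\,d\varrho(\tau),\qquad \mathcal N(\tau)=\int_{J\le\tau}e^{-J}d\theta.$$

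Here $\varrho$ is the image of $e^{-\xi G}dw$ under $\tau=\xi G(w)$. The function $\psi(\tau)$ is the mean of $(e^w-1)^2$ over the two roots $w_-<0<w_+$ of $\xi G=\tau$, with weights $1/|G'|$. Writing $v_\pm=e^{w_\pm}$, we find

$$\psi=(v_++v_--1)(v_+-1)(1-v_-).$$

The equation $G(w_+)=G(w_-)$ says that $1/v_+$ and $1/v_-$ have logarithmic mean $1$. Thus $1/v_++1/v_->2$, and

$$\xi\frac{d(v_++v_-)}{d\tau}=\frac{v_+}{1-1/v_+}-\frac{v_-}{1/v_--1}>0.$$

So $\psi$ is strictly increasing.

Next, $\mathcal N'(\tau)=e^{-\tau}\sum_{J(\theta)=\tau}|J'(\theta)|^{-1}$ decreases because $J$ is convex. So $(\mathcal N'/\mathcal N)(\ell-\tau)$ is strictly increasing in $\tau$. Differentiation shows that $d(I_1/I_0)/d\ell$ is the covariance of these two increasing functions under the probability measure $\mathcal N(\ell-\tau)\,d\varrho/I_0$. It is therefore positive.

It remains to get uniformity near $r=0$. There the level curves are asymptotic to the ellipses $u^2+\xi w^2=r^2$. Hence $I_1/I_0\sim r^2/(4\xi)$ and $\partial_r^2\Theta(0,0)>0$. Also $\partial_r\Theta(0,m)=0$, because every small cycle meets both half-axes $r>0$ and $r<0$. So $\partial_r\Theta>0$ on all of $(0,r_0]$ for small $m$. ∎

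## 4. Global bounds

On a nonconstant solution the zeros of $z$ are isolated, by analyticity. A *slip phase* is a maximal interval on which $z>0$. A *stick phase* is a maximal interval, possibly a point, on which $z\le0$.

**Lemma 4.** *Every solution exists and is bounded for $t\ge0$. Either it converges to the origin, or it has infinitely many phases. After the first complete slip phase,*

$$u,x\le C,\qquad\text{and}\qquad g\le Cm\ \text{ whenever }z\le0.\tag{10}$$

*Proof.* In a stick phase $v|z|\le\sqrt v$. On a subinterval where $x\ge x_*:=\xi+b^2/(2\xi)$, we therefore have

$$\dot w\ge\xi+(x-\xi)v-b\sqrt v\ge\xi/2,\qquad \dot x\le b\sqrt v.$$

The part of this subinterval with $w\ge1$ lasts at most time $m$, since $m\dot v\ge1$ there. On the rest, convexity of the exponential gives $\sqrt v\le e^{w/2}-\frac m2\sqrt v\,\dot v$. Hence $\int\sqrt v\,dt\le C$ over the subinterval. So during a stick phase, $x$ exceeds the larger of $x_*$ and its initial value by at most $C$.

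In a slip phase $x'\le-x$. A complete slip phase starts with $w\ge0$ and ends with $w\le0$, so $P\le0$ at some point. There $x\le\xi$, and this persists to the end of the phase. Thus $x$ is bounded above, and $x\le C$ after a complete slip phase.

In a stick phase $\dot g=\dot w-g/(mv)$ and $\dot w\le\xi+x_+$. If it follows a slip phase, it starts with $g\le0$. This bounds $g$ from above, and hence $u\le x+g$. In slip phases $u$ decreases. So $u$ is bounded above and (10) holds.

On an interval $[0,t]$ let $\bar Z=\max z_+$. Then $x\ge-F$, where $F=|x(0)|+b\bar Z$. In slip phases,

$$\frac d{dt}\big[m\xi(v-1)^2+(u+F)^2\big]=-2\xi(v-1)(x+z+F)\le0.$$

Every slip phase, except possibly the initial one, starts with $v=1$ and $u\ge x\ge-F$. So the bracket is at most $(C_*+F)^2$, where $C_*$ depends on the solution but not on $t$. In particular $\sqrt{m\xi}(e^{\bar Z}-1)\le C_*+F$. This bounds $\bar Z$, and then $x$ and $u$ from below, since $u$ increases in stick phases. Finally $z\ge\min\{z(0),\inf w\}$.

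If there are finitely many phases, $u$ is eventually monotone. Then $z\equiv0$ on the $\omega$-limit set, which must be the origin. ∎

Let $\Sigma=\{z=0,\ x>0\}$.

**Lemma 5.** *Let $\mu\ge-\frac12$. No $\omega$-limit set contains a nonzero point at which $z,-w,P$ are all nonnegative or all nonpositive. Consequently, on an $\omega$-limit set:*

*(i) $z'>0$ at every point of $\Sigma$, and no nonzero point has $x=z=0$;*

*(ii) if $\alpha>\alpha_H$, no nonzero point belongs to $W^s(0)$.*

*Proof.* With respect to $-s$, the derivatives of $z,-w,P$ are

$$a(z-w),\qquad P,\qquad P+(b-k)a(z-w)+\xi h.$$

Follow the orbit of such a point backwards. As long as $k\le b$, the three quantities take a common strict sign and $|P|$ grows exponentially. The orbit is bounded, so it has a point with $k\ge b$ and $w\ge0$. There $g\ge-z\ge\log(b/\xi)\ge c$. This contradicts (10), which passes to the $\omega$-limit set where $z<0$.

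Statement (i) follows because $P=x$ when $z=0$. For (ii), note that $\chi(-1/m)>0$, so the stable eigenvalue satisfies $\nu<-1/m$. On its eigenvector $w=(1+m\nu)z$ and $P=\nu w$. So both branches of $W^s(0)$ have the excluded signs near the origin. ∎

Now let $\Omega\ne\{0\}$ be a compact minimal set. The last argument of Lemma 4 applies in both time directions. So each orbit in $\Omega$ is a bi-infinite sequence of *loops*, and (10) holds throughout.

A loop consists of a slip phase $(s_0,s_2)$ and the following stick phase $[s_2,s_3]$. Its *height* $Z=\max z$ is first attained at $s_1$. We call $[s_0,s_1]$ the *ascent* and $[s_1,s_2]$ the *descent*. Subscripts $0,1,2,3$ on variables denote values at these points. We put $M=me^{2Z}$.

Every loop satisfies

$$0\le w_0\le Cm,\qquad -Cm\le x_0\le u_0\le C.\tag{11}$$

Only the lower bound on $x_0$ needs proof. In the preceding stick phase $w$ goes from a nonpositive to a nonnegative value. At the last point of that phase with $P\ge0$ we have $w\ge0$. Hence $z\ge-Cm$ and $x\ge\xi h-bz\ge-Cm$ there. The inequality $x'\ge-x$ preserves this bound.

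Thus $x\ge-bZ-C$ on the loop. The energy estimate of Lemma 4, with $F=bZ+C$, gives

$$M\le C(1+Z)^2,\qquad |u|+|x|+|z|\le C(1+Z).\tag{12}$$

In particular $Z\le L+C\log L$. Finally, (7) and (10) give

$$|K'+\mu q|\le C(1+Z)(e^u+e^x)\,|E'|.\tag{13}$$

## 5. Large loops

In Lemmas 6 and 7, $Z$ exceeds a sufficiently large constant.

**Lemma 6.**

*(i) We have $u_1=-\alpha Z+O(1)$, and $-C\sqrt M\le g<0$ on $(s_1,s_2]$. If $b\ge\xi$, then $0\le z'\le C(1+z)$ on the ascent.*

*(ii) We have $z\ge Z-1$ on $[s_1,s_1+c(1+\sqrt M)]$.*

*(iii) On the descent $Y'\le-\xi/2$. For $E_*\ge1$, the part of the descent where $E\le E_*$ has length at most $C(E_*+\log Z)$.*

*(iv) Either $w_2\ge-1$ or $x_2\le-bZ+C\log Z$. In both cases $u_2,x_2\le-\alpha Z+C$, so $|K_2|\le CZe^{-\alpha Z}$.*

*Proof.* (i) At $s_1$ we have $g=0$ and $P\le0$. So $-bZ-C\le x_1\le\xi-bZ$, and $u_1=x_1+Z\le\xi-\alpha Z$.

By (4), once $g,P\le0$, both become and remain negative as long as $z>0$ and $k\le b$. In the overlapping range $z<Z-\xi/\alpha$, a first zero of $g$ would have $g'=u+\alpha z-\xi h<0$, which is impossible. So $g<0$ on $(s_1,s_2]$. There $-P\le C+b(Z-z)$, and therefore

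$$(g^2/2)'\le gP\le\big(C+b(Z-z)\big)|E'|.$$

Integration with $dE=me^{2z}dz$ gives $g^2\le CM$.

If $b\ge\xi$, the same sign argument shows that $z$ decreases after any local maximum in the slip phase. So $z'\ge0$ on the ascent. Moreover $z''=-2z'^2+a(P-z')$, with $z'(s_0)\le C$ and $P\le C+bz$. Hence $z'\le C+bz$.

(ii) While $z$ falls from $Z$ to $Z-1$, $E$ falls by $cM$ at a rate at most $C\sqrt M$. Meanwhile $w$ falls by at least $1$ at a rate at most $C$.

(iii) On the descent $u+\alpha w\le\xi-\alpha(Z-z)$. By (5),

$$Y'\le\alpha\xi-\alpha^2(Z-z)-b\xi h\le-\xi/2.$$

At the first point with $E\le E_*$ we have $Y\le CE_*$. After further slip $CE_*$ we have $Y\le-1$. Since $Y'\le\alpha Y$ and $Y\ge-CZ$, the descent ends within further slip $C\log Z$.

(iv) Suppose $w_2<-1$. Since $|w'|\le CZ$, we have $E'\le w\le-\frac12$ on $[s_2-\tau,s_2]$, where $\tau=c/Z$. Hence $E\ge\tau/2$ on $[s_1,s_2-\tau]$. By (12), $z\ge Z-C\log Z$ there, so (3) gives $x\le-bZ+C\log Z$. On the remaining interval $x$ changes by $O(1)$. ∎

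In the stick phase $x'\ge-x$. So $x$ passes through $-1$ exactly once, at a point $s_*\le s_2+\log(CZ)$.

**Lemma 7.** *On $[\min\{s_*+1,s_3\},s_3]$ the solution lies in a fixed compact set. For $s=s_*+\sigma\in[s_*,s_3]$, the time elapsed and the total variation of $v$ on $[s_2,s]$ are at most $C(Z+\sigma)$. Moreover*

$$K(s)=K_2-\mu\int_{s_2}^sq+O\big(mZ(Z+\sigma)\big),\qquad \int_{s_2}^sq\le C(1+\sigma).\tag{14}$$

*Proof.* The elapsed time is $s-s_2+(u-u_2)/\xi$. Since $\dot v\le C$ and $0<v\le1$, the bound on the variation follows. Hence $\int|g|\,ds=\int|dE|\le Cm(Z+\sigma)$, and (13) gives the first formula in (14).

Next, $q\le Ce^x(|z|+|g|)$ and $be^x|z|=(e^x)'+xe^x$. As $x<0$ before $s_*$, we get $\int e^x|z|\le C(1+\sigma)$ and the second formula.

If $s_*+1\le s_3$, these bounds give $\int_{s_*}^{s_*+1}|u|\le C$. Since $u$ increases, $u\ge-C$ afterwards, and then $z=w-g\ge-C$. Otherwise use (11) at $s_3$. ∎

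We now consider a sequence $(m,\alpha)\to(0,\alpha_*)$ with minimal sets $\Omega\ne\{0\}$. We suppress its index and pass to subsequences freely. Constants may depend on the sequence, but not on the index or the loop.

**Proposition 8.** *Along a subsequence, one of the following holds.*

*(A) $\alpha_*=\xi$, and each $\Omega$ is a cycle covered by Proposition 3, with a fixed $r_0$.*

*(B) $\alpha_*\ge\xi$, and uniformly over all loops in $\Omega$,*

$$Z\to\infty,\quad K_0\le o(1),\quad x_0\ge\tfrac12,\quad s_3-s_*\le C,\quad s_3-s_0\le CZ.$$

*Moreover, for each fixed $R>0$, $z$ reaches $R$ within slip $R+1$ from $s_0$.*

*Proof.* Suppose first that $\max_\Omega z$ is bounded. By (12), $\Omega$ lies on a slow manifold. By the Poincaré–Bendixson theorem it is a cycle around the origin. A Hausdorff limit of these cycles is a compact invariant set of (8).

If $\alpha_*\ne\xi$, monotonicity of $K$ forces this limit to be $\{0\}$. That is impossible, because the origin is then hyperbolic for (8). If $\alpha_*=\xi$, reduced orbits with $K\le0$ are unbounded, so (A) holds.

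Now suppose $\max_\Omega z\to\infty$. Steps 1–3 apply to an arbitrary choice of one loop in each $\Omega$, so their conclusions are uniform.

*Step 1: $\alpha_*\ge\xi$.* Otherwise take loops with $Z\to\infty$. By Lemmas 6 and 7 they contain bounded points with $K\ge-o(1)$. The limiting reduced orbit has $K\ge0$. Since $K$ increases, this orbit tends to the origin. The origin is a hyperbolic sink of (8), so its basin for (2) contains a neighbourhood independent of $m$. Thus $0\in\Omega$, a contradiction.

*Step 2: if $Z\to\infty$, then $s_3-s_*$ is bounded and $K_3\le o(1)$.* Since $\mu\ge-o(1)$, (14) gives $K\le o(1)$ for bounded $\sigma$. If $s_3-s_*\to\infty$, a limiting reduced orbit stays forever in a compact subset of $\{w\le0,\ K\le0\}$. Along it $u$ is monotone, so it converges to the origin. But $K=1$ there.

*Step 3: if $K_0\le o(1)$, then $Z\to\infty$.* By (6) and (11), $x_0\ge1-o(1)$. The limiting reduced orbit has $K\le0$, so $w'\ge1+\mu w\ge1$ by (8). Hence $P\ge1-o(1)$ and $g=o(1)$ on bounded slip intervals. This proves the claim and the assertion about $R$. Together with Step 2 it gives

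$$K_0\le o(1)\ \Longrightarrow\ K_3\le o(1).\tag{15}$$

*Step 4: all loops have $K_0\le o(1)$.* By minimality, every loop is preceded and followed by loops of height at least $\max_\Omega z-1$. By Step 2, it is preceded and followed by loops with $K_0\le o(1)$.

Let $\alpha_*>\xi$. On the reduced orbits of Step 3, $Y=w'+\xi h$ eventually exceeds $b\xi/\alpha$. By (5) it then stays above this value, so $w'>\xi/\alpha$ forever. By continuous dependence, the same escape occurs whenever $K_0\le\eta$, for some fixed $\eta>0$. So $K_0\le\eta$ implies $Z\to\infty$, and hence $K_3\le o(1)$. Induction along the orbit proves the claim.

Let $\alpha_*=\xi$, and suppose some loop has $K_0\ge4\eta$ for a fixed $\eta\in(0,\frac14)$. Loops with $K_0$ in a compact subset of $(0,1)$ converge to closed level curves of $K$, with $g\to0$. With (15), this gives $K_3\le\max\{K_0,0\}+o(1)$ whenever $K_0\le4\eta$.

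So on its way from $K_0\le o(1)$ to $K_0\ge4\eta$, the orbit crosses the annulus $2\eta\le K\le3\eta$ inwards, with $g=o(1)$. Afterwards it crosses the annulus outwards, still with $g=o(1)$. Projecting along stable fibres gives two orbits on the slow manifold that cross the annulus in opposite directions. This is impossible. The return map there is increasing and close to the identity, so an orbit that moves across an interval determines the sign of the displacement on that whole interval.

Steps 2–4 give all of (B) except the bound on $s_3-s_0$. The part of the loop with $z\ge1$ has length at most $C(u_0-u_2)\le CZ$. The rest has length $O(\log Z)$, by Steps 2 and 3 and Lemma 6. ∎

## 6. The derivative of the return map

In Sections 6 and 7 we assume (B). In particular $b\ge\xi+\frac12$.

By Lemma 5, $\Omega\cap\Sigma$ is compact and the flow crosses $\Sigma$ transversally there. Its points are exactly the initial points of loops. So the return map $\Pi$ on $\Sigma$ is smooth near $\Omega\cap\Sigma$.

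For a solution $(\delta u,\delta x,\delta E)$ of the variational equation of (3), put

$$A=E'\delta u-u'\delta E,\quad B=E'\delta x-x'\delta E,\quad W=u'\delta x-x'\delta u,\quad D=A-B.$$

Since $\delta z=a\,\delta E$, we get

$$A'=W-aA,\qquad B'=W-(1+a)B,\qquad W'=-W+a(bA-kB).\tag{16}$$

We also have the identity $gW=-x'A+u'B$.

At points of $\Omega\cap\Sigma$, the expression $\max\{|W|,\ |B|/(5m),\ |D|/(5m)\}$ is a norm on the tangent plane of $\Sigma$. Let $\lambda$ be the corresponding operator norm of the derivative of $\Pi$ along a loop.

**Lemma 9.** *Put $d=\min\{M,1\}$. Every loop satisfies*

$$\log\lambda\le u_0-u_3+C_1\mu_+Z-c\,d.\tag{17}$$

*If $E$ reaches $\sqrt Z$ within slip $C\sqrt Z$ from $s_0$, then also*

$$\log\lambda\le x_2+C\sqrt Z.\tag{18}$$

*Proof.* **The stick phase.** Put $\phi=x+bz$ and $V=vW$. By (16) and the identity following it,

$$\dot A=V-\frac A{mv},\qquad \dot B=V-vB-\frac B{mv},\qquad \dot V=-vV+\frac{(b+\phi)A-\xi B}m.$$

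The singular terms cancel in the derivative of $\hat V=V+v(b+\phi)A-\xi vB$:

$$\dot{\hat V}=v(\phi+\mu)V+\big(\dot v(2b+\phi)-v^2\phi\big)A+\xi(v^2-\dot v)B.$$

Let $\mathcal V=e^{x-\mu s}\hat V$ and $\mathcal A=e^{x-\mu s}(|A|+|B|)$. Since $v\le1$, $|\phi|\le CZ$ and $mZ^3\to0$, we obtain

$$|\dot{\mathcal V}|\le CZ^2(1+|\dot v|)\mathcal A,\qquad \dot{\mathcal A}\le2|\mathcal V|-\frac{\mathcal A}{2m}.$$

The second inequality gives $\mathcal A\le\mathcal A_2e^{-(t-t_2)/(2m)}+4m\sup|\mathcal V|$. By Lemma 7, $\int(1+|\dot v|)\,dt\le CZ$. Hence

$$\sup|\mathcal V|\le(1+CmZ^3)\big(|\mathcal V_2|+CZ^3\mathcal A_2\big).$$

The phase lasts at least time $(u_3-u_2)/\xi\ge1$. So the norm of the variation at $s_3$ is at most

$$(1+CmZ^3)\,e^{x_2-x_3+\mu(s_3-s_2)}\big(|W_2|+CZ^3(|A_2|+|B_2|)\big).\tag{19}$$

**The slip phase.** System (16) reads

$$D'=-aD+B,\qquad B'=-(1+a)B+W,\qquad W'=-W+abD+a(b-k)B.$$

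Here $b-k\ge\frac12$, so all off-diagonal coefficients are nonnegative. Every variation of initial norm at most $1$ is therefore dominated, componentwise in modulus, by the positive solution starting at $(D,B,W)=(5m,5m,1)$. From now on the letters refer to this solution, so $0<B<A$.

Put $N=W+bA-kB$ and $\beta=A/N$. Then $N\ge W$, $\beta\le2$, and $N$ is comparable to $W+A$. From (16),

$$N'=(\alpha-k)W+k(1+z')B=(\alpha-k)N-(\alpha-k)(bA-kB)+k(1+z')B.$$

Since $z'\le C(1+z)$, there is a constant $R$ such that

$$\frac{N'}N\le\alpha-k-c\beta\quad(z\ge R),\qquad \frac{N'}N\le\alpha-k+C\beta\quad(0\le z\le R).\tag{20}$$

Using $W/N\ge1-b\beta$ and $N'/N\le C$, we get $\beta'\ge1-(a+C)\beta$. On the interval of Lemma 6(ii) we have $a+C\le C/d$. Hence

$$\int_{z\ge R}\beta\,ds\ge c\,d\,(1+\sqrt M).$$

Now integrate (20), using $\alpha-k=\mu-u'$ and $N_0=1+O(m)$. Combine the result with (19), using $x_2=u_2+|w_2|$ and $x_3=u_3+O(m)$. This gives

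$$\log\lambda\le u_0-u_3+C\mu_+Z-c\,d\,(1+\sqrt M)+\mathcal E,\tag{21}$$

$$\mathcal E=|w_2|+C\int_{0\le z\le R}\beta\,ds+\log(1+CZ^3\beta_2)+CmZ^3.$$

We also need a cruder estimate. From (16),

$$(W+bA)'\le\alpha(W+bA),\qquad (W+A)'\le\alpha a(W+A).$$

Use the first inequality where $E\le\sqrt Z$. Use the second on the interval where $E\ge\sqrt Z$, which has length at most $CZ$. By Lemma 6(iii), $N_2\le e^{C\sqrt Z}N_1$. Under the hypothesis of (18), the same argument gives $N_2\le e^{C\sqrt Z}$, and (19) proves (18).

It remains to prove (17).

*Case 1: $M\le Z$.* Put $\delta=Me^{-Z/2}$, so that $a\ge1/\delta$ where $z\le3Z/4$. The ratio $\rho=A/W\ge\beta$ satisfies $\rho'\le1-(a-1)\rho$. Thus $\rho\le e^{CZ}$ throughout, and $\rho\le C\delta$ on the ascent while $z\le R$.

On the descent, $|g|\le C\sqrt Z$ and $|w'|\le CZ$. So the passage from $z=3Z/4$ to $z=R$ takes slip at least $c$. Also $|g|'\le CZ-a|g|$. On the part of the descent with $z\le R$ we therefore have

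$$\rho+|g|\le CZ\delta+e^{CZ-c/\delta}\le CZ\delta,$$

because $1/\delta\ge e^{Z/2}/Z$. Hence $\mathcal E=O(Z^4\delta)=o(d)$, and (21) gives (17).

*Case 2: $M>Z$ and $w_2\ge-1$.* The set where $0\le z\le R$ has length $O(\log Z)$. So $\mathcal E=O(\log Z)=o(\sqrt M)$, and (21) gives (17).

*Case 3: $M>Z$ and $w_2<-1$.* By (20) and Lemma 6(i), $\log N_1\le C\mu_+Z+\alpha Z+C$. Combine this with $N_2\le e^{C\sqrt Z}N_1$, (19) and Lemma 6(iv). Since $b=\alpha+1$, we get $\log\lambda\le C\mu_+Z-Z+C\sqrt Z$, which implies (17). ∎

## 7. Contraction on minimal sets

When $\mu>0$, the term $C_1\mu Z$ in (17) must be compensated. We do this with the balance of $K$.

Let $\gamma=\frac12\min\{\xi,1\}$. For each loop put $\kappa=K_2+C_2mZ^2$, where $C_2$ is chosen so that (14) gives $K_3\le\kappa$ when $\mu\ge0$. The numbers $\kappa$ are bounded. The index $j$ will label successive loops of an orbit.

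**Lemma 10.** *Let $\mu\ge0$.*

*(a) If $M_j\le1$, then $\kappa_j>0$ and $\kappa_j-\kappa_{j-1}\le-c_1\mu+CM_je^{-\gamma Z_j}$.*

*(b) If $M_j>1$, then $|\kappa_j|\le e^{-\gamma L}$ and $\kappa_j-\kappa_{j-1}\le2e^{-\gamma L}$.*

*Proof.* (a) Here $|w_2|\le C$ and $u_2\to-\infty$, so $K_2>0$ by (6).

Since $E\le\frac12$, (5) shows that $Y$ increases whenever it exceeds a certain constant. As $Y_1\le C$, we have $Y\le C$ on the whole ascent. There $w\ge z$, so $x\le u\le C-\alpha z$. On the descent $u,x\le C-\alpha Z$, by Lemma 6(i).

The integral of the right side of (13) over the slip phase is therefore at most

$$CZm\int_0^Ze^{(2-\alpha)z}dz\le CMe^{-\gamma Z}.$$

Step 3 of Proposition 8 gives $\int_{s_0}^{s_2}q\ge c_1$. Since this loop has $K_0\le\kappa_{j-1}$, the claim follows.

(b) Here $Z_j>L$, and Lemma 6(iv) gives the first bound. Together with (a), it shows that every loop has $\kappa\ge-e^{-\gamma L}$. The second bound follows. ∎

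**Lemma 11.** *If $\mu\ge L^{-p}$ for a fixed $p>0$, then in every loop $E$ reaches $\sqrt Z$ within slip $C\log L$ from $s_0$.*

*Proof.* If $M_j\le1$, then $M_je^{-\gamma Z_j}\le e^{-\gamma L}=o(\mu)$, so $\kappa_j-\kappa_{j-1}\le-c_1\mu/2$. Since $\kappa$ is bounded, every backward orbit contains a loop with $M>1$. The conclusion of the lemma implies $M>1$. By induction, it suffices to treat a loop whose predecessor has $M>1$. Such a loop has $K_0\le e^{-\gamma L}$.

Consider the part of the ascent where $z\le z_*:=(p+1)\log L$. There $E$ and $g=z'/a$ are at most $mL^C$. Also $x\ge-bz-C$, so $e^{-u}\le L^C$. By (13), $K\le K_0+CLE$, and hence $Ke^{-u}\le e^{-\gamma L/2}$. Now (6) and $w\ge z$ give

$$u+\alpha w\ge1+\xi h(z)+\mu z-e^{-\gamma L/2}.$$

Thus $P\ge\frac12$, so the ascent reaches $z_*$ within slip $C\log L$. Since $b\xi/\alpha\le1+\xi$, at that point $\hat Y:=Y-b\xi/\alpha\ge L^{-p}$.

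By (5), $\hat Y'\ge\alpha\hat Y/2$ as long as $2\alpha bE\le\hat Y$. The ascent cannot end during such a stretch, because $Y'(s_1)<0$. Moreover $\hat Y\le CL^2$, by (12). So $E$ reaches $L^{-p-1}$ within slip $C\log L$.

At that point $w\ge z\ge L-C\log L$, and $u\ge-C\log L$ because $u'\ge-\xi$. Hence $\hat Y\ge\alpha L/2$. The same argument now applies until $E=\sqrt Z$. ∎

**Proposition 12.** *For small $m$ and all $\alpha\in\mathcal I$, every compact minimal set other than $\{0\}$ is a hyperbolic attracting periodic orbit.*

*Proof.* Otherwise take a sequence of counterexamples with $m\to0$. By Propositions 3 and 8 we may assume (B). We show that, for each late member of the sequence, products of $n$ successive factors $\lambda_j$ tend to zero uniformly as $n\to\infty$. Note that $d_j\ge m$.

*If $\mu\le0$,* this follows from (17), since the terms $u_0-u_3$ telescope.

*If $\mu\ge L^{-2}$,* then Lemma 11, (18) and Lemma 6(iv) give $\log\lambda_j\le-1$.

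*If $0<\mu<L^{-2}$,* call a loop *weak* when $d<\mu Z^{3/2}$. Weak loops have $M<1$, since $\mu Z^{3/2}=o(1)$. Let $Z_*$ be the supremum of their heights, or $0$ if there are none. Since $e^{2Z}Z^{-3/2}$ increases for large $Z$, all other loops have $Z\ge Z_*$. Put

$$X_j=C_1\mu Z_j+\frac{2C_1}{c_1}Z_*(\kappa_j-\kappa_{j-1}).$$

For a weak loop $M_je^{-\gamma Z_j}=o(\mu)$, so Lemma 10(a) gives $X_j\le0$. For any other loop $\mu Z_j\le d_jZ_j^{-1/2}$ and $Z_*\le Z_j\le2L$, so Lemma 10 gives $X_j\le o(d_j)$. By (17), $\log\lambda_j$ is therefore at most $-c\,d_j/2$ plus terms that telescope with bounded sums. This proves the decay.

So for some $n$ the derivative of $\Pi^n$ has Euclidean norm at most $\frac12$ on a neighbourhood of $\Omega\cap\Sigma$. Take a point of $\Omega\cap\Sigma$ that is recurrent for $\Pi^n$. A suitable iterate of $\Pi^n$ maps a small disc about it into itself as a contraction. The fixed point attracts the chosen point, so it lies in $\Omega$. By minimality its orbit is $\Omega$, which is thus a hyperbolic attracting cycle. This is a contradiction. ∎

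## 8. Proof of Theorem 1

By Lemma 4, every $\omega$-limit set is nonempty and compact, so it contains a minimal set. If that minimal set is asymptotically stable, it is the whole $\omega$-limit set.

(a) For $\alpha\le\alpha_H$ the origin is asymptotically stable, by linearization or by Proposition 3. By Proposition 12 so is every other minimal set. Their basins are disjoint open sets that cover $\mathbb R^3$. By connectedness the origin is the only minimal set, and its basin is $\mathbb R^3$.

(b) Let $\alpha>\alpha_H$. We use the Butler–McGehee lemma [SW]: if a compact $\omega$-limit set contains a hyperbolic equilibrium and does not reduce to it, then it contains another point of that equilibrium's stable manifold. By Lemma 5(ii), the origin therefore belongs to no $\omega$-limit set of a point outside $W^s(0)$.

So $\mathbb R^3\setminus W^s(0)$ is the disjoint union of the open basins of hyperbolic attracting cycles. The complement of a smooth immersed curve in $\mathbb R^3$ is nonempty, and it is path connected by general position. Hence there is exactly one such cycle. Every periodic orbit is a minimal set, so there are no others.

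(c) A hyperbolic cycle continues analytically in $\alpha$, by the implicit function theorem. By uniqueness the continuation is $\Gamma_{\epsilon,\alpha}$. For $\alpha$ slightly above $\alpha_H$ it is the cycle given by $\mu=m\Theta(r,m)$ in (9), and $r\to0$ as $\alpha\downarrow\alpha_H$. ∎

## 9. Proof of Theorem 2

By Lemma 5(i), the number of points of $\Gamma_{\epsilon,\alpha}\cap\Sigma$ is constant along the family. Near the Hopf point the rescaled cycle is $C^1$-close to an ellipse, so this number is at most one.

It suffices to prove the estimates along a subsequence of an arbitrary sequence with $m\to0$ and $\mu\ge L^{-p}$. Case (A) requires $\mu=O(m)$. So (B) holds, and the cycle is a single loop.

Let $[s_a,s_b]$ be the interval on which $E\ge1$. By Lemma 11, Lemma 6(iii) and (B), the rest of the loop has length $O(\log L)$. On $[s_a,s_b]$ we have $z=L+O(\log L)$. With $\sigma=s-s_a\le CL$, equations (3) give

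$$u=-\xi\sigma+O(\log L),\qquad x=-bL+O(\log L+Le^{-\sigma}).$$

Integrating $E'=u-x-z$ then gives

$$E=\alpha L\sigma-\tfrac12\xi\sigma^2+O(L\log L).$$

Since $u_1=-\alpha Z+O(1)$, the maximum of $E$ occurs at $\sigma=\alpha L/\xi+O(\log L)$. Its value is $\alpha^2L^2/(2\xi)+O(L\log L)$, which gives $\max e^z$.

The condition $E(s_b)=1$ now gives $s_b-s_a=2\alpha L/\xi+O(\log L)$. The period equals the total slip, because $\oint(v-1)\,dt=0$. Also $\max y=-u_2/\xi$, with $u_2=-2\alpha L+O(\log L)$. This proves the formulas for $T$ and $\max y$.

We have $w_2\le0$ and $x_2\ge-bZ-C$. With the alternative in Lemma 6(iv), these give

$$w_2=-(\alpha-1)_+L+O(\log L),\qquad x_2=-\min\{2\alpha,1+\alpha\}L+O(\log L).$$

The bound on the multipliers follows from (18).

Finally, in the stick phase $\dot w\ge\xi-CLv$, and $v\le e^w-\dot E$ by convexity. Hence

$$\frac d{dt}(w-CLE)\ge\xi-CLe^w.$$

Since $LE=o(1)$, we get $w\ge\min\{w_2,-\log L\}-C$. As $z=w$ at the minimum of $z$, this bounds $\min z$ from below.

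Conversely, $\dot w\le C$ implies that $z\le w_2+2$ at some time in $[t_2,t_2+m]$. Otherwise $m\dot v\le-1$ on that whole interval, contradicting $v>0$. Thus $\min z=w_2+O(\log L)$. ∎
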